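\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\sL}{\mathsf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathrm b}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\hin}{h^{\mathrm{in}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{\textbf{$\bullet$ #1}}\ }

\title{Sharp decay rates in fractional hypocoercivity}
\author{Claude}
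\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact rate of decay, in weighted $\mathrm L^2$ norm, for linear kinetic equations on the whole space with a fat tailed local equilibrium. The collision operator is of Fokker-Planck, scattering or fractional Fokker-Planck type. Upper and lower bounds match in every dimension, for every tail exponent and for velocity weights of every order. The rate is the slower of the macroscopic rate and of a rate due to large velocities. For Fokker-Planck operators, the latter is improved by enhanced dissipation. For scattering operators it saturates, so that the macroscopic rate can fail for all nonnegative data.
\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} Primary: 82C40; Secondary: 35B40, 35Q84, 35R11.

\section{Introduction and main results}

We look for the exact speed at which the solutions of
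\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\sL f\,,\quad f(0,x,v)=\fin(x,v)\,,\quad (x,v)\in\R^d\times\R^d\,,
\end{equation}
tend to zero. The \emph{collision operator} $\sL$ acts on $v$, and its \emph{local equilibrium} is the probability density
\[
F(v)=c_\gamma\,\jb v^{-d-\gamma}\,,\quad \jb v=\sqrt{1+|v|^2}\,,\quad\gamma>0\,.
\]
The setting is that of Bouin, Dolbeault and Lafleche~\cite{BDL}. With $\mathrm d\mu=F^{-1}\mathrm dv$ and $k\ge0$, let
\[
\tn f_k^2:=\|f\|_{\mathrm L^1(\mathrm dx\,\mathrm dv)}^2+\|f\|^2_{\mathrm L^2(\jb v^k\mathrm dx\,\mathrm d\mu)}\,,\qquad
\cN_k(t):=\sup_{\tn{\fin}_k\le1}\|f(t)\|^2_{\mathrm L^2(\mathrm dx\,\mathrm d\mu)}\,.
\]
A prime denotes evaluation at $v'$, as in $F'=F(v')$. Three operators are considered. Each comes with an exponent $\beta>-\gamma$ such that the velocity $v$ relaxes in a time of order $\jb v^\beta$.

\smallskip\noindent$\rhd$ The \emph{Fokker-Planck} operator, for which $\sigma=\beta=2$, is
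\[
\sL_1f=\Delta_vf+\nabla_v\cdot(Ef)\,,\quad E=-\nabla\log F\,.
\]
$\rhd$ The \emph{scattering} operator is
\[
\sL_2f=F\int_{\R^d}\bb(\cdot,v')\,f'\dd v'-\nu f\,,
\]
where, for some $Z>0$,
\begin{equation}\label{b1}
\nu(v):=\int\bb(v,v')F'\dd v'=\int\bb(v',v)F'\dd v'\le Z\jb v^{-\beta}\,,\qquad\bb(v,v')\ge Z^{-1}\jb v^{-\beta}\jb{v'}^{-\beta}\,.
\end{equation}
If $\beta>0$, we also require that
\begin{equation}\label{b2}
\sup_{v'\in\R^d}\int\bb(v,v')\,\jb v^qF(v)\dd v<\infty\quad\text{for all }q<\gamma+\beta\,.
\end{equation}
$\rhd$ The \emph{fractional Fokker-Planck} operator, for which $0<\sigma<2$ and $\beta=\sigma-\gamma$, is
\[
\sL_3f=\Delta_v^{\sigma/2}f+\nabla_v\cdot(Ef)\,,
\]
where $E$ is the smooth radial field such that $\sL_3F=0$.

\smallskip These hypotheses are in force throughout. They are implied by Assumption~(H) of~\cite{BDL}. In one range of parameters we shall also use the condition
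\begin{equation}\label{b3}
\bb(v,v')\le Z\jb v^{-\beta}\quad\text{whenever}\quad|v|\ge2\jb{v'}\,.
\end{equation}
For $\beta>0$, both standard kernels, $\bb=\jb v^{-\beta}\jb{v'}^{-\beta}$ and $\bb=|v-v'|^{-\beta}$ with $\beta<d$, satisfy \eqref{b1}--\eqref{b3}.

The order of the macroscopic diffusion is $\alpha=\frac{\gamma+\beta}{1+\beta}$ if $\gamma<2+\beta$, and $\alpha=2$ otherwise. The \emph{macroscopic rate} is
\[
\Xi(t):=(1+t)^{-d/\alpha}\quad\text{if }\gamma\ne2+\beta\,,\qquad
\Xi(t):=\big((1+t)\log(2+t)\big)^{-d/2}\quad\text{if }\gamma=2+\beta\,.
\]
We write $\mathsf a\lesssim\mathsf b$ if $\mathsf a\le C\,\mathsf b$, and $\mathsf a\simeq\mathsf b$ if moreover $\mathsf b\lesssim\mathsf a$. Constants depend on $d$, $\gamma$, $\sL$, $k$ and on auxiliary exponents. Unless otherwise stated, they depend neither on time, nor on the frequency, nor on the solution.

\begin{theorem}\label{th:FP}
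Let $d\ge1$, $\gamma>0$, $k\ge0$, and $\sL=\sL_1$ or $\sL=\sL_3$. If $\beta\le0$, then $\cN_k(t)\simeq\Xi(t)$. If $\beta>0$, then
\[
\forall\,t\ge0\,,\quad\cN_k(t)\simeq\Xi(t)+(1+t)^{-\tau}\quad\text{with}\quad
\tau=\max\Big\{\frac k\beta\,,\ \frac{k\,D}{k+d+\gamma}\Big\}\,,\quad D:=d\Big(1+\frac2\sigma\Big)\,.
\]
\end{theorem}

\begin{theorem}\label{th:sc}
Let $d\ge1$, $\gamma>\max\{0,-\beta\}$, $k\ge0$ and $\sL=\sL_2$. If $\beta\le0$, then $\cN_k(t)\simeq\Xi(t)$. Let now $\beta>0$.
\begin{enumerate}
\item[\rm(i)] If $\min\{d/\alpha,k/\beta\}<2+\gamma/\beta$, or if \eqref{b3} holds, then
\[
\forall\,t\ge0\,,\quad\cN_k(t)\simeq\Xi(t)+(1+t)^{-\tau}\quad\text{with}\quad
\tau=\min\Big\{\frac k\beta\,,\ 2+\frac{\gamma+1}\beta\Big\}\,.
\]
\item[\rm(ii)] In the remaining case, the lower bound of {\rm(i)} still holds, and $\cN_k(t)\lesssim(1+t)^{-p}$ for every $p<2+\gamma/\beta$. This range of $p$ is optimal: there is a symmetric kernel, satisfying \eqref{b1}, \eqref{b2} and all the assumptions of \cite{BDL}, for which $\cN_k(t)\gtrsim t^{-2-\gamma/\beta}\log t$ for $t\ge2$.
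\end{enumerate}
\end{theorem}

The main theorems of~\cite{BDL} are upper bounds for $k<\gamma$. Away from the critical case $\gamma=2+\beta$, their exponent is $\min\{d/\alpha,k/\beta_+\}$, with a loss if $d=1$, $1<\gamma<\beta$ and $k>\gamma/\alpha$. In particular, our upper bound for $\beta\le0$ is already there. For $\beta>0$, the comparison is as follows.
\begin{itemize}
\item The restriction $k<\gamma$ disappears, and so does the loss in dimension one.
\item For Fokker-Planck operators, $k/\beta$ is not the true exponent when $k+d+\gamma<\beta D$, and the macroscopic rate is always reached for $k$ large. Take for instance $\sL=\sL_1$, $d=3$ and $\gamma=1$. The exponents of~\cite{BDL} are all below $1/2$, while the true one is $\min\{3,6k/(k+4)\}$.
\item For scattering operators, the bound $\min\{d/\alpha,k/\beta\}$ does not extend to all $k$. If $d/\alpha>2+(\gamma+1)/\beta$, for example if $d=3$, $\beta=1$ and $\gamma=1/2$, then \emph{no} nonnegative solution $f\not\equiv0$ decays at the macroscopic rate (Proposition~\ref{prop:ballistic}).
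\item If $\gamma=2+\beta$, the bound $(t\log t)^{-d/2}$ holds if and only if $\tau>d/2$. The conditions on $k$ given for this case in the arXiv version of~\cite{BDL} have to be modified accordingly.
\end{itemize}

Here is a heuristic account of the two new exponents. Particles of speed $R\ge t^{1/\beta}$ have not relaxed at time $t$. Under a Fokker-Planck operator they have nevertheless diffused, over a distance $t^{1/\sigma}$ in $v$ and $t^{1+1/\sigma}$ in $x$, that is, over a volume $t^D$. Their contribution to the squared norm is then bounded by $R^{-k}$ thanks to the weight, and by $R^{d+\gamma}\,t^{-D}$ thanks to the mass. The worst choice of $R\ge t^{1/\beta}$ gives the exponent of Theorem~\ref{th:FP}. Under a scattering operator, there is no spreading between collisions. Particles sent at time $O(1)$ to a velocity $v$ with $|v|\ge t^{1/\beta}$ have a density $\nu F/|v|$ in a tube of volume $|v|$. They contribute
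\[
\int_{|v|\ge t^{1/\beta}}\nu^2\,|v|^{-1}F\dd v\simeq t^{-2-(\gamma+1)/\beta}\,,
\]
whatever the decay of the initial datum. This is the ballistic front familiar from L\'evy walks~\cite{ZDK}.

\medskip We end this introduction with some references. Fractional diffusion limits were established in~\cite{MMM} for scattering operators and in~\cite{LP,FT} for Fokker-Planck operators; a unified spectral treatment is given in~\cite{BM}. The $\mathrm L^2$ hypocoercivity method of~\cite{DMS} was adapted to the whole space in~\cite{BDMMS}, to sub-exponential equilibria in~\cite{BDLS}, and to fat tails in~\cite{BDL}. Fat tails are studied on the torus in~\cite{AHHT} and with a confining potential in~\cite{BDZ}. Ca\~nizo, Mischler and Tassi~\cite{CMT} recently obtained self-similar asymptotics in unweighted Lebesgue norms, and with them the optimality of the exponent $d/\alpha$, for explicitly solvable operators with constant collision frequency or linear friction. These models correspond to $\beta=0$. We do not address the asymptotic profile here, and we know of no earlier sharp rate for $\beta>0$.

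Several of our tools are adapted from earlier work. The first corrector of Section~\ref{sec:hypo} is a product of two moments, as in~\cite{DMS,BDL}; what changes is that both moments are truncated at a speed depending on the frequency. The second one is a bounded substitute for the mixed term of~\cite{Villani}. It produces the enhanced dissipation known for shear flows~\cite{BCZ,He}, and it is estimated by a commutator argument from~\cite{DL}. We also use Schonbek's time dependent splitting~\cite{Schonbek}, weighted Nash inequalities in the spirit of~\cite{BBGM}, and the Fourier argument behind averaging lemmas~\cite{GLPS}.

\section{Outline of the method}\label{sec:outline}

A solution is an orbit of the positive semigroup associated with~\eqref{eq:main}. This semigroup preserves mass and is a contraction in $\mathrm L^1(\mathrm dx\,\mathrm dv)$ and in $\mathrm L^2(\mathrm dx\,\mathrm d\mu)$. Differential inequalities are derived for regular solutions, and their integrated forms extend by density. Since $\cN_k$ is nonincreasing and bounded by $1$, only large times matter. Time derivatives are denoted by a dot. We fix a smooth radial function $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$ and set $\chi_R=\chi(\cdot/R)$.

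\subsection{Homogeneous solutions}

We work with $h=f/F$ and $\cL h=F^{-1}\sL(Fh)$. For complex functions of $v$, let
\[
(g,h):=\int\bar g\,h\,F\dd v\,,\quad\|h\|_k^2:=\int|h|^2\jb v^kF\dd v\,,\quad\|h\|:=\|h\|_0\,,\quad\cD(h):=-\re\,(h,\cL h)\,.
\]
Let $J=J(v-v')=C_{d,\sigma}|v-v'|^{-d-\sigma}$ be the kernel of $\Delta^{\sigma/2}$. For $\sL_1$, $\sL_2$ and $\sL_3$ we have respectively
\begin{align*}
\cL h&=F^{-1}\nabla\cdot(F\nabla h)\,,&\cD(h)&=\|\nabla h\|^2\,,\\
\cL h&=\int\bb\,F'(h'-h)\dd v'\,,&\cD(h)&=\frac12\iint\bb\,FF'\,|h-h'|^2\dd v\dd v'\,,\\
\cL h&=\frac1F\,\mathrm{pv}\!\!\int JF'(h'-h)\dd v'+E\cdot\nabla h\,,&\cD(h)&=\frac14\iint J\,(F+F')\,|h-h'|^2\dd v\dd v'\,.
\end{align*}
For $\sL_1$ and $\sL_3$ we have $\beta\le\sigma$, and
\begin{equation}\label{E}
|E|\lesssim\jb v^{1-\beta}\,,\quad|\nabla E|\lesssim\jb v^{-\beta}\,,\qquad E\cdot v\gtrsim|v|^{2-\beta}\ \text{ for large }|v|\,;
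\end{equation}
see Appendix~\ref{app}. Our micro/macro decomposition is $h=m+u$, where $m$ is the \emph{local} mean
\[
m=m(h):=\int_{B_1}hF\dd v\Big/\int_{B_1}F\dd v\,.
\]

\begin{proposition}\label{prop:interp}
For the three operators,
\begin{equation}\label{P}
\|h-m\|_{-\beta}^2\lesssim\cD(h)\,.
\end{equation}
If $\sL=\sL_1$ or $\sL_3$, $\beta>0$, $s\ge1$ and $s^{1/\sigma}\le R\le\infty$, then
\begin{equation}\label{Nash}
\|\one_{|v|\le R}\,h\|^2\lesssim s\,\cD(h)+|m|^2+s^{-d/\sigma}\Big(\int_{|v|\le2R}|h|\,F^{1/2}\dd v\Big)^2\,.
\end{equation}
\end{proposition}

The proof is in Section~\ref{sec:interp}. An immediate consequence of~\eqref{P} is
\begin{equation}\label{bulk}
\|\one_{|v|\le R}\,h\|^2\lesssim|m|^2+R^\beta\,\cD(h)\quad(\beta>0,\ R\ge1)\,,\qquad\|h\|^2\lesssim|m|^2+\cD(h)\quad(\beta\le0)\,.
\end{equation}

For $\xi\in\R^d$, let $S_\xi(t)$ be the semigroup of
\begin{equation}\label{mode}
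\partial_th+i\,(v\cdot\xi)\,h=\cL h\,.
\end{equation}
By positivity of $S_0$ and Trotter's formula, $|S_\xi(t)h|\le S_0(t)|h|$. The next result, proved in Section~\ref{sec:weights}, therefore applies to every mode.

\begin{proposition}\label{prop:hom}
Let $\sL=\sL_1$ or $\sL_3$, $\beta>0$, $k\ge0$, $p>0$, $h_0\ge0$ and $M=\int h_0F\dd v$. For $t\ge1$ and $R\ge t^{1/\beta}$,
\begin{align}
\|S_0(t)h_0\|^2&\lesssim M^2+t^{-k/\beta}\,\|h_0\|_k^2\,,\quad\text{provided that $k<\gamma+2$ if $\sL=\sL_1$}\,,\label{H1}\\
\|S_0(t)h_0\|^2&\lesssim R^{d+\gamma}\,t^{-d/\sigma}M^2+\big(R^{-k}+t^{-p}\big)\,\|h_0\|_k^2\,.\label{H2}
\end{align}
\end{proposition}

\subsection{Mode-by-mode analysis and key estimates}

If $f=Fh$ solves~\eqref{eq:main}, then $\hat h(t,\xi,v)=\int e^{-ix\cdot\xi}\,h\dd x$ solves~\eqref{mode}, and
\[
\int|\hat h(t,\xi,v)|\,F\dd v\le M:=\|\fin\|_{\mathrm L^1(\mathrm dx\,\mathrm dv)}\,.
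\]
We set $\cH_k=\mathrm L^2(\jb v^kF\dd x\dd v)$ and $\cH=\cH_0$, so that $\|h\|_{\cH}=\|f\|_{\mathrm L^2(\mathrm dx\,\mathrm d\mu)}$. For $\xi\neq0$, the macroscopic symbol is
\[
\lambda(\xi):=\min\{1,|\xi|\}^\alpha\ \text{ if }\gamma\ne2+\beta\,,\qquad\lambda(\xi):=\min\{1,|\xi|\}^2\,\log\big(e+|\xi|^{-1}\big)\ \text{ if }\gamma=2+\beta\,.
\]
For $t\ge1$ and any fixed $c>0$,
\begin{equation}\label{vol}
\big|\{\lambda<1/t\}\big|+\int_{|\xi|\le1}e^{-c\lambda(\xi)t}\dd\xi\lesssim\Xi(t)\,.
\end{equation}

\noindent$\rhd$ \emph{Macroscopic coercivity holds without loss of weight} (Section~\ref{sec:macro}).

\begin{proposition}\label{prop:macro}
For each of the three operators and each $\xi\neq0$, there is a quadratic form $\mathsf H_\xi[h]\simeq\|h\|^2$ such that, along~\eqref{mode},
\[
-\frac{\mathrm d}{\mathrm dt}\mathsf H_\xi[h]\gtrsim\cD(h)+\lambda(\xi)\,|m|^2\,.
\]
\end{proposition}

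\noindent$\rhd$ \emph{For Fokker-Planck operators, every nonzero mode decays exponentially} (Section~\ref{sec:ed}), although $\cL$ has no spectral gap if $\beta>0$.

\begin{proposition}\label{prop:ed}
Let $\sL=\sL_1$ or $\sL_3$, $\beta>0$ and $\theta_1(\xi):=\min\{1,|\xi|\}^{\sigma/(1+\sigma)}$. There is $c>0$ such that, for all $\xi\ne0$ and $t\ge0$,
\[
\|S_\xi(t)h_0\|^2\lesssim e^{-c\lambda(\xi)t}\,\|h_0\|^2\quad\text{and}\quad
\|S_\xi(t)h_0\|^2\lesssim\Big(\int|h_0|F\dd v\Big)^2+e^{-c\,\theta_1(\xi)t}\,\|h_0\|^2\,.
\]
\end{proposition}

\noindent$\rhd$ \emph{For scattering operators, large velocities are controlled by the past of the solution} (Section~\ref{sec:sctail}).

\begin{proposition}\label{prop:sctail}
Let $\sL=\sL_2$, $\beta>0$, $\fin\ge0$, $q\in(\beta,\gamma+\beta)$, $\tau_q:=1+q/\beta$ and $\varepsilon\in(0,1)$. For $s\ge1/\varepsilon$ and $R=(\varepsilon s)^{1/\beta}$, with constants depending on $\varepsilon$,
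\begin{equation}\label{T1}
\|\one_{|v|>R}\,h(s)\|_{\cH}^2\lesssim s^{-k/\beta}\,\|\hin\|_{\cH_k}^2+s^{-\tau_q}\Big(\int_0^s\|h(s_1)\|_{\cH}\dd s_1\Big)^2\,.
\end{equation}
If \eqref{b3} holds and $\tn\fin_k\le1$, then
\begin{equation}\label{T2}
\|\one_{|v|>R}\,h(s)\|_{\cH}^2\lesssim s^{-k/\beta}+s^{-2-(\gamma+1)/\beta}\,I(s)\,,
\end{equation}
where $I(s)=\int_0^s\|h(s_1)\|_{\cH}^{2-2/d}\dd s_1$ if $d\ge2$, and $I(s)=s\log(2+s)$ if $d=1$.
\end{proposition}

\noindent$\rhd$ Differential inequalities are integrated by the following \emph{Gr\"onwall estimate}.

\begin{lemma}\label{lem:G}
Let $t\ge1$, $n\ge0$, $B\ge0$, and let $N\ge0$ be nonincreasing and absolutely continuous on $[0,t]$. Assume that, for every $\varepsilon\in(0,1)$,
\[
N(s)\le-\,C_0\,\varepsilon\,s\,\dot N(s)+C_\varepsilon\,(t/s)^nB\quad\text{for a.e. }s\in[1/\varepsilon,t]\,.
\]
Then $N(t)\lesssim B+t^{-p}N(0)$ for every $p>0$, with a constant independent of $t$, $B$ and $N$.
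\end{lemma}

\begin{proof}
We may assume that $p>\max\{n,1/C_0\}$, and we take $\varepsilon=1/(C_0\,p)$. The case $t\le1/\varepsilon$ is trivial. Otherwise, integrate $\frac{\mathrm d}{\mathrm ds}(s^pN)\le p\,C_\varepsilon\,t^nB\,s^{p-1-n}$ from $1/\varepsilon$ to $t$.
\end{proof}

\subsection{Proof of the upper bounds}\label{sec:upper}

Since $|f|$ is dominated by the solution with datum $|\fin|$, we assume that $\fin\ge0$. Let $N(s)=\int\mathsf H_\xi[\hat h(s,\xi)]\dd\xi\simeq\|h(s)\|_{\cH}^2$. For $\varepsilon s\ge1$ we have
\[
|m(\hat h)|^2\le\varepsilon s\,\lambda\,|m(\hat h)|^2+C\,M^2\,\one_{\lambda<1/(\varepsilon s)}\,.
\]
Hence \eqref{bulk}, \eqref{vol} and Proposition~\ref{prop:macro} give
\begin{equation}\label{split}
N(s)\le-\,C_0\,\varepsilon s\,\dot N(s)+C\,\Xi(\varepsilon s)\,M^2+C\,\big\|\one_{|v|>(\varepsilon s)^{1/\beta}}\,h(s)\big\|_{\cH}^2\,,
\end{equation}
where the last term is absent if $\beta\le0$. In that case Lemma~\ref{lem:G} shows that $\cN_k\lesssim\Xi$. From now on, $\beta>0$.

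\step{Scattering operators.} Let $\tn\fin_k\le1$ and $\delta=\tau_q/2-1>0$. Suppose that $N(s)\lesssim(1+s)^{-\vartheta}$ for some $\vartheta\ge0$. The last term of~\eqref{T1} is then $O(s^{-\tau_q}+s^{-\vartheta-\delta})$, so that \eqref{split} and Lemma~\ref{lem:G} yield
\[
N(t)\lesssim\Xi(t)+t^{-k/\beta}+t^{-\tau_q}+t^{-\vartheta-\delta}\,.
\]
We start from $\vartheta=0$. After finitely many iterations,
\[
N(t)\lesssim\Xi(t)+t^{-k/\beta}+t^{-\tau_q}\,,
\]
where $\tau_q$ is arbitrary in $(2,2+\gamma/\beta)$. This is the upper bound of Theorem~\ref{th:sc} if $\min\{d/\alpha,k/\beta\}<2+\gamma/\beta$, and also in Case~(ii).

Assume next that \eqref{b3} holds and that $\min\{d/\alpha,k/\beta\}\ge2+\gamma/\beta$, so that $N(t)\lesssim t^{-\tau_q}$. If $d\ge2$, then $I$ is bounded, because $\tau_q\,(1-1/d)>1$. If $d=1$, then $s^{-2-(\gamma+1)/\beta}I(s)\lesssim\Xi(s)$, because $1/\alpha<1+1/\beta$. In both cases we conclude by \eqref{T2}, \eqref{split} and Lemma~\ref{lem:G}.

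\step{Fokker-Planck operators.} By Proposition~\ref{prop:ed}, the modes $|\xi|\ge1$ contribute $O(e^{-ct}\|\hin\|^2_{\cH})$ to $\|h(t)\|_\cH^2$. For $|\xi|\le1$, we apply \eqref{H1} on $[0,t]$ and the first estimate of Proposition~\ref{prop:ed} on $[t,2t]$:
\[
\|\hat h(2t,\xi)\|^2\lesssim e^{-c\lambda t}M^2+t^{-k/\beta}\,\|\hat h(0,\xi)\|_k^2\,.
\]
After integration in $\xi$, this gives
\begin{equation}\label{U1}
\|h(t)\|_{\cH}^2\lesssim\Xi(t)\,M^2+(1+t)^{-k/\beta}\,\|\hin\|_{\cH_k}^2\qquad(k<\gamma+2\ \text{ if }\sL=\sL_1)\,.
\end{equation}

Now assume that $k+d+\gamma\le\beta D$, so that $R:=t^{D/(k+d+\gamma)}\ge t^{1/\beta}$. We apply \eqref{H2} on $[0,t]$ with $p$ large, the second estimate of Proposition~\ref{prop:ed} on $[t,2t]$, and the first one on $[2t,3t]$:
\[
\|\hat h(3t,\xi)\|^2\lesssim e^{-c\lambda t}M^2+e^{-c\,\theta_1t}\,R^{d+\gamma}\,t^{-d/\sigma}M^2+R^{-k}\,\|\hat h(0,\xi)\|_k^2\,.
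\]
Since $\int_{|\xi|\le1}e^{-c\,\theta_1t}\dd\xi\lesssim t^{-d(1+\sigma)/\sigma}$ and $R^{d+\gamma}\,t^{-D}=R^{-k}$, we obtain
\begin{equation}\label{U2}
\cN_k(t)\lesssim\Xi(t)+(1+t)^{-kD/(k+d+\gamma)}\qquad(k+d+\gamma\le\beta D)\,.
\end{equation}

Estimates \eqref{U1} and \eqref{U2} give the upper bound of Theorem~\ref{th:FP}, except if $\sL=\sL_1$, $k\ge\gamma+2$ and $k>k_0:=3d-\gamma$. In this last case we show that $\cN_k\lesssim\Xi$, using that $\cN_k$ is nonincreasing in $k$.

If $\gamma<4$ and $\gamma+2\le3d$, then $k_0-2d/\alpha=\gamma\,\big(\frac{3d}{\gamma+2}-1\big)\ge0$, and we use \eqref{U2} with $k_0$. If $\gamma<4$ and $\gamma+2>3d$, then $2d/\alpha<2$, and we use \eqref{U1} with $k=2$. If $\gamma\ge4$, then $\max\{k_0,\gamma+2\}\ge(3d+2)/2>d=2d/\alpha$. We then use either \eqref{U2} with $k_0$, or \eqref{U1} with $k$ close to $\gamma+2$.

\medskip The lower bounds are proved in Section~\ref{sec:completion}.

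\section{Weighted estimates at large velocities}\label{sec:weights}

In this section, $\beta>0$.

\subsection{Fokker-Planck operators}

Let $h(s)=S_0(s)h_0$, with $h_0\ge0$ of mass $M$. Then $|m|\lesssim M$ and $2\int_0^\infty\cD(h)\dd s\le\|h_0\|^2$.

\begin{lemma}\label{lem:tail}
Let $k\ge0$, with $k<\gamma+2$ if $\sL=\sL_1$. For $A\ge1$, $R\ge1$ and $s\le A\,R^\beta$, with a constant depending on $A$,
\[
\|\one_{|v|>R}\,h(s)\|^2\lesssim M^2+R^{-k}\,\|h_0\|_k^2\,.
\]
\end{lemma}

\begin{proof}
It is enough to treat $k\ge\beta$. Indeed, if $k<\beta$, we apply the case $k=\beta$ to $\one_{|v|\le R}\,h_0$ and the contraction property to $\one_{|v|>R}\,h_0$.

Let $W=\jb v^k$ if $\sL=\sL_1$, and $W=(\jb v^{-k}+R^{-k})^{-1}$ if $\sL=\sL_3$. We claim that $y=\int Wh^2F\dd v$ satisfies
\begin{equation}\label{y}
\dot y\lesssim\|\one_{|v|\le R_0}\,h\|^2+R^{-\beta}\,y+R^{k-\beta}M^2
\end{equation}
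for some $R_0$ independent of $R$. By~\eqref{bulk}, the first term is $O(M^2+\cD(h))$. Gr\"onwall's lemma then gives $y(s)\lesssim\|h_0\|_k^2+R^kM^2$. The result follows, since $W\ge R^k/2$ for $|v|>R$.

For $\sL_1$, we have $\dot y\le\int h^2\,(\cL W)\,F\dd v$, and
\[
\cL W=k\,(d+\gamma+2-k)\jb v^{k-4}-k\,(\gamma+2-k)\jb v^{k-2}
\]
is negative outside a ball. This proves~\eqref{y}.

For $\sL_3$, the identity $2h\,\cL h=\cL(h^2)-F^{-1}\int JF'(h'-h)^2\dd v'$ and an exchange of variables give
\[
\dot y=\int h^2F\Big(\mathrm{pv}\!\!\int J\,(W'-W)\dd v'-E\cdot\nabla W\Big)\dd v-\iint JF\,W'\,(h-h')^2\dd v\dd v'\,.
\]
Consider first the region $|v'|>2\jb v$. There we use
\[
h^2(W'-W)-W'(h-h')^2\le2\,W'hh'\,,\qquad J\,W'\lesssim\jb{v'}^{-\beta}\,W'F'\le R^{k-\beta}F'\,,
\]
so that this region contributes at most $C\,R^{k-\beta}M^2$.

In the region $|v'|\le2\jb v$ we discard the last integral. We have $W'\lesssim W$ there, and $|\nabla^2W|\lesssim\jb v^{-2}W$ everywhere. A Taylor expansion for $|v-v'|\le\jb v/2$ therefore shows that
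\[
\mathrm{pv}\!\!\int_{|v'|\le2\jb v}J\,(W'-W)\dd v'\le C\jb v^{-\sigma}\,W\,.
\]
Finally, $\nabla W=k\,W^2\jb v^{-k-2}\,v$. By~\eqref{E}, if $R_0$ is large, then $E\cdot\nabla W\ge0$ for $|v|\ge R_0$, and $E\cdot\nabla W\gtrsim\jb v^{-\beta}W$ for $R_0\le|v|\le R$. As $\sigma>\beta$, we get, after increasing $R_0$,
\[
C\jb v^{-\sigma}W-E\cdot\nabla W\lesssim\one_{|v|\le R_0}+R^{-\beta}\,W\,.
\]
This proves~\eqref{y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
Let $N(s)=\|h(s)\|^2$, so that $\dot N=-2\,\cD(h)$. We use \eqref{bulk} and Lemma~\ref{lem:tail} with the radius $(\varepsilon s)^{1/\beta}$ and $A=1/\varepsilon$:
\[
N(s)\le-\,C_0\,\varepsilon s\,\dot N(s)+C_\varepsilon\big(M^2+s^{-k/\beta}\|h_0\|_k^2\big)\,.
\]
Lemma~\ref{lem:G} gives~\eqref{H1}.

For \eqref{H2}, let $1/\varepsilon\le s\le t\le R^\beta$, and note that $R^{d+\gamma}s^{-d/\sigma}\ge1$. If $\sL=\sL_3$, we combine \eqref{Nash}, in which $s$ is replaced by $\varepsilon s$, with Lemma~\ref{lem:tail}. Since $\int_{|v|\le2R}hF^{1/2}\dd v\lesssim R^{(d+\gamma)/2}M$, we get
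\begin{equation}\label{N2}
N(s)\le-\,C_0\,\varepsilon s\,\dot N(s)+C_\varepsilon\big(R^{d+\gamma}s^{-d/\sigma}M^2+R^{-k}\|h_0\|_k^2\big)\,,
\end{equation}
and Lemma~\ref{lem:G} applies.

If $\sL=\sL_1$, the part $\one_{|v|>R}\,h_0$ contributes at most $R^{-k}\|h_0\|_k^2$ by contraction. We may thus assume that $h_0$ is supported in $B_R$. The weight $V=(R^2+|v|^2)^{(d+\gamma)/4}$ satisfies $\cL V\le\Delta V\lesssim R^{-2}\,V$. Hence, for $s\le R^2$,
\[
\int h(s)F^{1/2}\dd v\lesssim\int h(s)\,VF\dd v\lesssim R^{(d+\gamma)/2}M\,.
\]
Inequality~\eqref{N2} now follows from \eqref{Nash} with an infinite radius.
\end{proof}

\subsection{Scattering operators}\label{sec:sctail}

\begin{proof}[Proof of Proposition~\ref{prop:sctail}]
Let $\mathsf Kh=\int\bb(\cdot,v')F'h'\dd v'$. Duhamel's formula reads
\begin{equation}\label{Duh}
h(s,x,v)=e^{-s\nu}\,\hin(x-sv,v)+\int_0^se^{-(s-s_1)\nu}\,(\mathsf Kh)\big(s_1,x-(s-s_1)v,v\big)\dd s_1\,.
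\end{equation}
We have $|\mathsf Kh|^2\le\nu\int\bb\,F'|h'|^2\dd v'$, and $\int_{|v|>R}\bb\,F\dd v\lesssim R^{-q}$ by~\eqref{b2}. Therefore
\begin{equation}\label{Schur}
\|\one_{|v|>R}\,\mathsf Kh\|_{\cH}\lesssim R^{-(\beta+q)/2}\,\|h\|_{\cH}\,.
\end{equation}
Inserting this in \eqref{Duh} gives~\eqref{T1}.

Assume now \eqref{b3}, and let $\rho=\int f\dd v$. For $|v|>R\ge4$,
\[
\mathsf Kh\le Z\jb v^{-\beta}\rho+\mathsf K\big(\one_{|v|>R/4}\,h\big)\,.
\]
By \eqref{Duh} and \eqref{Schur}, $\Theta(R):=\sup_{s_1\le s}\|\one_{|v|>R}\,h(s_1)\|_{\cH}$ satisfies
\begin{equation}\label{Theta}
\Theta(R)\lesssim R^{-k/2}+X(R)+s\,R^{-(\beta+q)/2}\,\Theta(R/4)\,,
\end{equation}
where
\[
X(R)^2:=\int_{|v|>R}\jb v^{-2\beta}F\int_{\R^d}\Big|\int_0^se^{i s_1v\cdot\xi}\,\hat\rho(s_1,\xi)\dd s_1\Big|^2\dd\xi\dd v\,.
\]
The measure $\one_{|v|>R}\jb v^{-2\beta}F\dd v$ has mass $O(R^{-2\beta-\gamma})$, and its one-dimensional marginals have densities $O(R^{-2\beta-\gamma-1})$. At fixed $\xi$, we use either the Cauchy-Schwarz inequality in $s_1$ or Plancherel's identity in the variable $v\cdot\xi$. This gives
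\[
X(R)^2\lesssim R^{-2\beta-\gamma-1}\int_0^s\!\!\int_{\R^d}\min\big\{sR,|\xi|^{-1}\big\}\,|\hat\rho(s_1,\xi)|^2\dd\xi\dd s_1\,.
\]
Recall that $|\hat\rho|\le1$ and $\|\rho\|_{\mathrm L^2}\le\|h\|_{\cH}\le1$. If $d\ge2$, splitting the inner integral at $|\xi|^d=\|h\|_{\cH}^2$ bounds it by $C\,\|h\|_{\cH}^{2-2/d}$. If $d=1$, it is bounded by $C\log(2+sR)$.

For $R\simeq s^{1/\beta}$, we conclude that $X(R)^2\lesssim s^{-2-(\gamma+1)/\beta}I(s)$, while the last coefficient in \eqref{Theta} is $O(s^{1-\tau_q/2})$. Fix an integer $n$ with $n\,(\tau_q-2)\ge k/\beta$. If $R\ge4^n$, we iterate \eqref{Theta} $n$ times and use $\Theta\le1$ to obtain~\eqref{T2}. If $R<4^n$, then $s$ is bounded and \eqref{T2} is trivial.
\end{proof}

\section{Interpolation inequalities and bilinear estimates}\label{sec:interp}

\subsection{Proof of Proposition~\ref{prop:interp}}

For $\sL_2$ and $\sL_3$, we keep only the velocities $v'\in B_1$ in $\cD(h)$. For such $v'$, both $\bb\,F$ and $J$ are bounded from below by a multiple of $\jb v^{-\beta}F$. So \eqref{P} follows from Jensen's inequality in $v'$.

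For $\sL_1$, we use the Hardy-Poincar\'e inequality, valid for $d\ge1$ and $\gamma>0$: there is a number $c=c(h)$ such that $\|h-c\|^2_{-2}\lesssim\|\nabla h\|^2$. See~\cite{BBDGV} and~\cite[Section~4.1]{BDL}. Since $|m-c|\lesssim\|h-c\|_{-2}$, this gives~\eqref{P}.

For $\sL_1$, $\sL_3$ and any $\ell>0$, we have
\begin{equation}\label{loc}
\ell^{-d-\sigma}\iint_{|v-v'|\le\ell\le|v|/2}|h-h'|^2\,F\dd v\dd v'\lesssim\cD(h)\,.
\end{equation}
This is clear for $\sL_3$. For $\sL_1$, integrate $\nabla h$ along the segment $[v,v']$, on which $F$ is comparable to $F(v)$.

To prove \eqref{Nash}, take $\ell=s^{1/\sigma}\ge1$. The region $|v|\le2\ell$ is controlled by~\eqref{bulk}, because $\ell^\beta\le s$. For $2\ell<|v|\le R$, let $h_\ell(v)$ be the average of $h$ over $B(v,\ell)$. On this region, the squared norm of $h-h_\ell$ is $O(s\,\cD(h))$ by~\eqref{loc}, and
\[
F^{1/2}\,|h_\ell|\lesssim\ell^{-d}\,\one_{B_\ell}*\big(\one_{B_{2R}}\,|h|\,F^{1/2}\big)\,.
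\]
Young's inequality $\mathrm L^2*\mathrm L^1\subset\mathrm L^2$ completes the proof.\qed

\subsection{Bilinear estimates}

Let $\cL^\circ:=\cL-E\cdot\nabla$ if $\sL=\sL_3$, and $\cL^\circ:=\cL$ if $\sL=\sL_1$.

\begin{lemma}\label{lem:bil}
For the three operators, if $\phi$ is smooth and constant outside a compact set, then
\begin{equation}\label{B1}
|(\phi,\cL h)|^2\lesssim\cD(h)\,\big(\|\phi\|_{-\beta}^2+\|\nabla\phi\|_{2-\beta}^2\big)\,.
\end{equation}
For $\sL_1$ and $\sL_3$, for any $\ell>0$ and any $\phi$ for which the right-hand side is finite,
\begin{equation}\label{B2}
|(\phi,\cL^\circ h)|^2\lesssim\cD(h)\,\big(\|\phi\|_{-\beta}^2+\ell^{-\sigma}\|\phi\|^2+\ell^{2-\sigma}\|\nabla\phi\|^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\sL_1$ and $\sL_2$ this is the Cauchy-Schwarz inequality, together with $\nu\lesssim\jb v^{-\beta}$. Let $\sL=\sL_3$. Since $\jb v^{-d-\sigma}\simeq\jb v^{-\beta}F$ and $\beta\le\sigma$, we have
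\begin{equation}\label{J}
\int_{|v-v'|\ge\jb v/3}J\,(F+F')\dd v'+\int_{\R^d}J\,\frac{(F-F')^2}{F+F'}\dd v'\lesssim\jb v^{-\beta}F\,.
\end{equation}
For the second integral, we used $|F-F'|\lesssim|v-v'|\jb v^{-1}F$ when $|v-v'|\le\jb v/3$. By symmetrization,
\[
(\phi,\cL^\circ h)=\frac12\iint J\,(h'-h)\,\big(F\,(\bar\phi-\bar\phi')+(F'-F)\,\bar\phi\big)\dd v\dd v'\,,
\]
so that $|(\phi,\cL^\circ h)|^2\lesssim\cD(h)\,\big(\cD(\phi)+\|\phi\|_{-\beta}^2\big)$ by~\eqref{J}.

To bound $\cD(\phi)$, let $0<\ell\le\infty$ and $\ell_v=\min\{\ell,\jb v\}$. If $|v-v'|\le\frac12\min\{\ell_v,\ell_{v'}\}$, we integrate $\nabla\phi$ along the segment $[v,v']$. These pairs contribute at most $C\int\ell_v^{2-\sigma}|\nabla\phi|^2F\dd v$. The other pairs form a symmetric set on which $|v-v'|\ge\ell_v/3$. There we use $|\phi-\phi'|^2\le2|\phi|^2+2|\phi'|^2$ and~\eqref{J}. Altogether,
\[
\cD(\phi)\lesssim\|\phi\|_{-\beta}^2+\ell^{-\sigma}\|\phi\|^2+\int\ell_v^{2-\sigma}\,|\nabla\phi|^2F\dd v\,.
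\]
This proves~\eqref{B2}. With $\ell=\infty$, it also proves \eqref{B1} for $\cL^\circ$. The drift term is
\[
(\phi,E\cdot\nabla h)=-\int(h-m)\,\nabla\cdot(\bar\phi\,EF)\dd v\,,
\]
and it obeys \eqref{B1} by \eqref{E} and~\eqref{P}.
\end{proof}

\section{Hypocoercivity estimates}\label{sec:hypo}

In this section $\xi\ne0$ is fixed, $h=m+u$ solves~\eqref{mode}, and we write $\lambda=\lambda(\xi)$ and $\cD=\cD(h)$.

\subsection{A corrector for the macroscopic part}\label{sec:macro}

\begin{proof}[Proof of Proposition~\ref{prop:macro}]
Let
\[
r:=\max\big\{1,|\xi|^{-\alpha/(\gamma+\beta)}\big\}\,,\qquad\psi:=\chi_r\,,\qquad\phi:=\jb\xi^{-2}\,(v\cdot\xi)\,\jb v^\beta\,\chi_r\,.
\]

\step{Step 1: the test functions.} We have $\alpha\,(1+\beta)\le\gamma+\beta$, with equality if $\gamma\le2+\beta$. The integral $\int_{B_{2r}}\jb v^{2+\beta}F\dd v$ is of order $r^{2+\beta-\gamma}$, $\log(2r)$ or $1$, according to whether $\gamma$ is smaller than, equal to or larger than $2+\beta$. It follows that
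\begin{equation}\label{r}
\frac{|\xi|}{\jb\xi}\,\jb v^{1+\beta}\lesssim1\ \text{ on }B_{2r}\,,\qquad
\frac{|\xi|^2}{\jb\xi^2}\int_{B_{2r}}\jb v^{2+\beta}F\dd v\simeq\lambda\,,\qquad
r^{-\gamma-\beta}\lesssim\lambda\lesssim r^{-\beta_+}\,.
\end{equation}
The last bound holds because $\lambda\lesssim r^{-\gamma-\beta}\log(2r)$ and $\gamma+\beta>\beta_+$. From \eqref{r} we read off
\begin{gather*}
c_\psi:=(\psi,1)\simeq1\,,\qquad c_\phi:=(\phi,v\cdot\xi)\simeq\lambda\,,\\
\|\phi\|_{-\beta}^2+\|\nabla\phi\|_{2-\beta}^2+\|(v\cdot\xi)\,\phi\|_\beta^2\lesssim\lambda\,,\\
\|\psi-1\|_{-\beta}^2+\|\nabla\psi\|_{2-\beta}^2+\|(v\cdot\xi)\,\psi\|_\beta^2\lesssim\jb\xi^2\lambda\,,\\
|\psi|+\jb\xi\,|\phi|\lesssim\one_{B_{2r}}\,,\qquad\|\one_{B_{2r}}\|_\beta^2\lesssim r^{\beta_+}\lesssim1/\lambda\,.
\end{gather*}

\step{Step 2: the moments.} Let $a=(\psi,h)$ and $j=(\phi,h)$. Since $\phi$ is odd, \eqref{P} gives
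\[
|a-c_\psi\,m|+\jb\xi\,|j|\lesssim\sqrt{\cD/\lambda}\,.
\]
Since $(1,\cL h)=0$ and $\psi$ is even,
\[
\dot a=(\psi-1,\cL h)-i\,\big((v\cdot\xi)\,\psi,u\big)\,,\qquad
\frac{\mathrm dj}{\mathrm dt}=-\,i\,c_\phi\,m+(\phi,\cL h)-i\,\big((v\cdot\xi)\,\phi,u\big)\,.
\]
By \eqref{P}, \eqref{B1} and Step~1,
\begin{equation}\label{adot}
|\dot a|\lesssim\jb\xi\,\sqrt{\lambda\,\cD}\,,\qquad\Big|\frac{\mathrm dj}{\mathrm dt}+i\,c_\phi\,m\Big|\lesssim\sqrt{\lambda\,\cD}\,.
\end{equation}

\step{Step 3: the entropy.} These bounds yield
\[
\frac{\mathrm d}{\mathrm dt}\im(\bar a\,j)\le-\,c_\psi\,c_\phi\,|m|^2+C\,|m|\sqrt{\lambda\,\cD}+C\,\cD\le-\,c\,\lambda\,|m|^2+C\,\cD\,.
\]
Moreover, $|\bar a\,j|\lesssim\|h\|^2$ and $\frac{\mathrm d}{\mathrm dt}\|h\|^2=-2\,\cD$. Hence $\mathsf H_\xi[h]:=\|h\|^2+\delta\,\im(\bar a\,j)$ has the required properties, for a small $\delta>0$ independent of $\xi$.
\end{proof}

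\subsection{A corrector for large velocities}\label{sec:ed}

\begin{proof}[Proof of Proposition~\ref{prop:ed}]
We write $|\cdot|_2$ for the norm of $\mathrm L^2(\mathrm dv)$.

\step{Step 1: scales.} Let
\[
\ell:=|\xi|^{-1/(1+\sigma)}\,,\qquad\theta:=\ell\,|\xi|=\ell^{-\sigma}\,,\qquad R:=8\,\theta_1^{-1/\beta}\,,
\]
where $\theta_1=\min\{1,\theta\}$. Since $\beta\le\sigma$, we have $R\ge8\,\ell$. Since $\frac\sigma{1+\sigma}\ge\frac\beta{1+\beta}$, we also have $R\ge r$. Finally, $\alpha>\frac\sigma{1+\sigma}$ for both operators. Together with \eqref{r} and \eqref{P}, this gives
\begin{equation}\label{scales}
R^{-\gamma-\beta}\lesssim\lambda\lesssim\theta_1\,,\qquad T:=\|\one_{|v|\ge R/2}\,h\|_{-\beta}^2\lesssim\cD+\lambda\,|m|^2\,.
\end{equation}
Let
\[
w:=(1-\chi_R)\,F^{1/2}\,,\qquad g:=w\,h\,,
\]
and note that $|\nabla w|\lesssim\jb v^{-1}F^{1/2}\,\one_{|v|\ge R}$.

Fix a radial function $\eta\in C_c^\infty(B_1)$, with $\eta\ge0$ and $\int z_1^2\,\eta\dd z=1$. With $\mathsf e=\xi/|\xi|$, define
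\[
\kappa(z):=\ell^{-d-1}\,(z\cdot\mathsf e)\,\eta(z/\ell)\,,\qquad\omega(z):=\ell^{-d-2}\,(z\cdot\mathsf e)^2\,\eta(z/\ell)\,.
\]
Then $\kappa$ is odd, $\omega$ is an even probability density, and $(z\cdot\xi)\,\kappa=\theta\,\omega$. The corrector is
\[
Q:=\im\iint\kappa(v-v')\,\bar g\,g'\dd v\dd v'\,,\qquad|Q|\lesssim\|h\|^2\,.
\]
From $\partial_tg=-i\,(v\cdot\xi)\,g+w\,\cL h$, we get
\begin{equation}\label{Qdot}
\dot Q=\theta\,|g|_2^2-\frac\theta2\iint\omega(v-v')\,|g-g'|^2\dd v\dd v'-2\im\,(\Phi,\cL h)\,,
\end{equation}
where $\Phi:=(1-\chi_R)\,F^{-1/2}\,(\kappa*g)$.

\step{Step 2: the second term of \eqref{Qdot}.} Write $|g-g'|^2\le2\,w^2|h-h'|^2+2\,|w-w'|^2|h'|^2$. As $\theta\,\omega\lesssim\ell^{-d-\sigma}\one_{B_\ell}$, the first part contributes $O(\cD)$ by~\eqref{loc}. For $|v-v'|\le\ell$,
\[
\theta\,|w-w'|^2\lesssim\ell^{2-\sigma}\jb{v'}^{-2}F'\,\one_{|v'|\ge R/2}\le\jb{v'}^{-\beta}F'\,\one_{|v'|\ge R/2}\,,
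\]
so the second part contributes $O(T)$.

\step{Step 3: the collision term.} The function $\Phi$ is supported in $\{|v|\ge R\}$ and satisfies $\|\Phi\|+\ell\,\|\nabla\Phi\|\lesssim|g|_2$. Since $R^{-\beta}\le\theta=\ell^{-\sigma}$, Inequality~\eqref{B2} gives
\[
|(\Phi,\cL^\circ h)|\lesssim\sqrt{\theta\,\cD}\;|g|_2\,.
\]
If $\sL=\sL_3$, the drift remains to be estimated. We write $w\,E\cdot\nabla h=E\cdot\nabla g-(E\cdot\nabla w)\,h$. By~\eqref{E}, $|(E\cdot\nabla w)\,h|_2^2\lesssim R^{-\beta}\,T$, so this term contributes $O(\sqrt{\theta\,T}\,|g|_2)$ to $\dot Q$. The contribution of $E\cdot\nabla g$ is the imaginary part of
\begin{multline*}
\iint\kappa(v-v')\,\big(E\cdot\nabla_v+E'\cdot\nabla_{v'}\big)(\bar g\,g')\dd v\dd v'\\
=-\iint\Big(\big(\nabla\cdot E+(\nabla\cdot E)'\big)\,\kappa(v-v')+(E-E')\cdot\nabla\kappa(v-v')\Big)\,\bar g\,g'\dd v\dd v'\,.
\end{multline*}
By~\eqref{E}, on the support of $\bar g\,g'$ the kernel is $O\big(\jb v^{-\beta/2}\jb{v'}^{-\beta/2}\,\ell^{-d}\,\one_{|v-v'|\le\ell}\big)$. This contribution is therefore $O(T)$.

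\step{Step 4: conclusion.} By Young's inequality and~\eqref{scales},
\[
\dot Q\ge\frac\theta2\,|g|_2^2-C\,\big(\cD+\lambda\,|m|^2\big)\,.
\]
For a small $\delta_1>0$ independent of $\xi$, the form $\widetilde{\mathsf H}:=\mathsf H_\xi-\delta_1\,Q$ is thus equivalent to $\|h\|^2$, and it is dissipated at a rate bounded from below by a multiple of $\cD+\lambda\,|m|^2+\theta\,|g|_2^2$.

We have $\theta_1\simeq R^{-\beta}$, and $g=F^{1/2}h$ for $|v|\ge2R$. Splitting at $|v|=2R$, we find that
\[
\theta_1\,\|u\|^2\lesssim\|u\|_{-\beta}^2+\theta\,|g|_2^2+R^{-\gamma-\beta}\,|m|^2\,.
\]
Hence
\[
-\frac{\mathrm d}{\mathrm dt}\widetilde{\mathsf H}\gtrsim\lambda\,|m|^2+\theta_1\,\|h-m\|^2\,.
\]
Since $\lambda\lesssim\theta_1$, the right-hand side is at least $c\,\lambda\,\widetilde{\mathsf H}$, which gives the first estimate. It is also at least $c\,\theta_1\,(\widetilde{\mathsf H}-C\,|m|^2)$, and $|m|\lesssim\int|h_0|F\dd v$. This gives the second one.
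\end{proof}

\section{Completion of the proofs and consequences}\label{sec:completion}

It remains to bound $\cN_k$ from below by each of the terms appearing in Theorems~\ref{th:FP} and~\ref{th:sc}, and to construct the kernel of Theorem~\ref{th:sc}\,(ii).

\subsection{The macroscopic lower bound}

\begin{proposition}\label{prop:lowmacro}
For each of the three operators, if $\tn\fin_0<\infty$ and $M_0:=\iint\fin\dd x\dd v\ne0$, then
\[
\liminf_{t\to\infty}\ \Xi(t)^{-1}\,\|f(t)\|^2_{\mathrm L^2(\mathrm dx\,\mathrm d\mu)}>0\,.
\]
In particular, $\cN_k\gtrsim\Xi$ for every $k\ge0$.
\end{proposition}

\begin{proof}
Choose $\fin_*\in C_c^\infty$ with $\|\fin-\fin_*\|_{\mathrm L^1}\le|M_0|/8$. Let $a(t,\xi)$ and $a_*(t,\xi)$ be the moments $(\psi,\hat h)$ of Section~\ref{sec:macro} for the two solutions. By $\mathrm L^1$ contraction, $|a-a_*|\le|M_0|/8$. As $\xi\to0$, we have $r\to\infty$, so $a_*(0,\xi)\to\iint\fin_*\dd x\dd v$. For $|\xi|\le1$, \eqref{adot} gives
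\[
|a_*(t,\xi)-a_*(0,\xi)|^2\lesssim\lambda\,t\int_0^t\cD(\hat h_*)\dd s\le\lambda\,t\,\|\hat h_*(0,\xi)\|^2\le C_*\,\lambda\,t\,.
\]
Hence there is $c_*>0$ such that, for large $t$, $\|\hat h(t,\xi)\|\ge|a(t,\xi)|\ge|M_0|/2$ on the set $\{\lambda\le c_*/t\}$. The measure of this set is of order $\Xi(t)$.
\end{proof}

\subsection{Fokker-Planck operators: a packet of fast particles}

Let $\beta>0$, $t\ge1$ and $R=\max\{t^{1/\beta},t^{D/(k+d+\gamma)}\}$, so that $R^{-k}=t^{-\tau}$. Let $A$ be a large constant, $\ell=A\,t^{1/\sigma}$ and $|v_0|=A^2R$. Consider the characteristic
\[
\dot V=-E(V)\,,\quad\dot X=V\,,\quad(X,V)(0)=(0,v_0)\,.
\]
We have $t\,|v_0|^{-\beta}\le A^{-2\beta}$ and $\ell\le|v_0|/A$. By~\eqref{E}, if $A$ is large, then $|V(s)-v_0|\le|v_0|/4$ on $[0,t]$. The function
\[
\Psi(s,x,v):=\chi_{At\ell}\big(x-X(s)\big)\,\chi_\ell\big(v-V(s)\big)
\]
is then supported in $\{|v|\simeq|v_0|\}$, and
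\[
\big(\partial_s+v\cdot\nabla_x-E\cdot\nabla_v+\Delta_v^{\sigma/2}\big)\Psi=(v-V)\cdot\nabla_x\Psi-\big(E(v)-E(V)\big)\cdot\nabla_v\Psi+\Delta_v^{\sigma/2}\Psi\,.
\]
The right-hand side is bounded in absolute value by $C\,(A^{-1}+A^{-2\beta}+A^{-\sigma})/t$. We fix $A$ so that this is at most $1/(2t)$.

Let $\fin$ be the uniform probability density on $\{|x|\le At\ell,\ |v-v_0|\le\ell\}$, a set of volume of order $t^D$. Then $\iint f(t)\,\Psi(t)\dd x\dd v\ge1/2$. By the Cauchy-Schwarz inequality,
\[
\|f(t)\|^2_{\mathrm L^2(\mathrm dx\,\mathrm d\mu)}\ge\frac14\Big(\iint\Psi(t)^2F\dd x\dd v\Big)^{-1}\gtrsim R^{d+\gamma}\,t^{-D}\,.
\]
On the other hand, $\tn\fin_k^2\simeq1+R^{k+d+\gamma}\,t^{-D}\simeq R^{k+d+\gamma}\,t^{-D}$. Hence $\cN_k(t)\gtrsim R^{-k}=t^{-\tau}$, and the proof of Theorem~\ref{th:FP} is complete.\qed

\subsection{Scattering operators: zero or one collision}

Let $\beta>0$, $t\ge1$ and $R=t^{1/\beta}$. For $\hin=\one_{|x|\le1}\,\one_{R\le|v|\le2R}$, we have $\tn\fin_k^2\simeq R^{k-\gamma}$. The first term of \eqref{Duh} shows that $\|h(t)\|_{\cH}^2\gtrsim R^{-\gamma}$. Hence $\cN_k(t)\gtrsim t^{-k/\beta}$. The following result provides the other lower bound of Theorem~\ref{th:sc}.

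\begin{proposition}\label{prop:ballistic}
Let $\sL=\sL_2$ and $\beta>0$. If $\fin\ge0$ and $\fin\not\equiv0$, there is $c>0$, depending on $\fin$, such that
\[
\forall\,t\ge1\,,\quad\|f(t)\|^2_{\mathrm L^2(\mathrm dx\,\mathrm d\mu)}\ge c\,t^{-2-(\gamma+1)/\beta}\,.
\]
\end{proposition}

\begin{proof}
Constants may depend on $\fin$ here. By positivity, we may assume that $\fin$ is bounded and compactly supported. For $s\le1$, \eqref{Duh} gives $f(s,x,v)\ge e^{-Z}\fin(x-sv,v)$. By~\eqref{b1},
\[
\mathsf Kh(s,x,v)\gtrsim\jb v^{-\beta}\rho_0(s,x)\,,\quad\text{where}\quad\rho_0(s,x):=\int\fin(x-sv',v')\dd v'\,.
\]
Using \eqref{Duh} again, we get for $|v|\ge t^{1/\beta}$
\[
h(t,x,v)\gtrsim\jb v^{-\beta}\int_0^1\rho_0\big(s,x-(t-s)v\big)\dd s\,.
\]
As a function of $x$, the last integral has mass $\iint\fin\dd x\dd v$ and is supported in a tube of volume $O(|v|)$. Its squared $\mathrm L^2(\mathrm dx)$ norm is thus at least $c/|v|$. It remains to integrate $\jb v^{-2\beta}|v|^{-1}F$ over $\{|v|\ge t^{1/\beta}\}$.
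\end{proof}

\subsection{Condition \eqref{b3} cannot be dropped}

Let $\beta>0$, $R_n=2^n$ and $U_n=B(R_n\mathsf e_1,1)$. For $n\ge n_0$, with $n_0$ large, choose pairwise disjoint sets $A_n\subset B_1$ with $|A_n|=n^{-3}R_n^{-d}$. Define the symmetric kernel
\[
\bb(v,v')=\frac{\jb v^{-\beta}\jb{v'}^{-\beta}}{\|1\|_{-\beta}^2}+\sum_{n\ge n_0}n^2R_n^{d-\beta}\,\big(\one_{U_n\times A_n}+\one_{A_n\times U_n}\big)(v,v')\,.
\]
The sum contributes to $\int\bb(v,v')\jb v^qF\dd v$ an amount $O(R_n^{-\beta}/n)$ if $v'\in U_n$, and $O(n^2R_n^{q-\beta-\gamma})$ if $v'\in A_n$. Hence \eqref{b1} holds with $\nu\sim|v|^{-\beta}$ at infinity, and \eqref{b2} holds even with the additional factor $\jb{v'}^\beta$ required in~\cite{BDL}. The last assumption of~\cite{BDL} is $\iint\bb^2FF'/(\nu\nu')\dd v\dd v'<\infty$. It holds because $\sum n\,R_n^{-\beta-\gamma}<\infty$.

Given a large $t$, choose $n$ with $R_{n-1}^\beta<t\le R_n^\beta$, and let $\fin=\one_{|x|\le4R_n}\one_{A_n}(v)$. Then $\tn\fin_k^2\simeq n^{-3}$. For $s\le1$, \eqref{Duh} gives $f(s)\gtrsim1$ on $\{|x|\le3R_n\}\times A_n$. Using \eqref{Duh} once more,
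\[
h(t,x,v)\gtrsim n^2R_n^{d-\beta}\,|A_n|=n^{-1}R_n^{-\beta}\quad\text{for }v\in U_n\,,\ |x-tv|\le R_n\,.
\]
Therefore $\|h(t)\|_{\cH}^2\gtrsim n^{-2}R_n^{-2\beta-\gamma}$, and
\[
\cN_k(t)\gtrsim n\,R_n^{-2\beta-\gamma}\simeq t^{-2-\gamma/\beta}\log t\,.
\]
This completes the proof of Theorem~\ref{th:sc}.\qed

\subsection{The torus and the diffusive scaling}

On the flat torus, $\lambda(\xi)\simeq1$ for all nonzero frequencies. For $\sL_1$ and $\sL_3$, Propositions~\ref{prop:macro} and~\ref{prop:ed} then show that the difference between $f$ and its spatial average decays exponentially in $\mathrm L^2(\mathrm dx\,\mathrm d\mu)$. No weight on the datum is needed. The algebraic rate of~\cite[Section~6.2]{BDL} comes from the spatial average alone.

Section~6.3 of~\cite{BDL} leaves open how the rate $t^{-k/\beta}$ turns into $t^{-d/\alpha}$ in the diffusion limit. Our estimates answer this question.

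\begin{corollary}
Let $\beta>0$, $\gamma\ne2+\beta$ and $0<k<\gamma$. For each of the three operators, the solution of $\varepsilon^\alpha\partial_tf_\varepsilon+\varepsilon\,v\cdot\nabla_xf_\varepsilon=\sL f_\varepsilon$ with datum $\fin$ satisfies, uniformly in $\varepsilon>0$ and $t\ge0$,
\[
\|f_\varepsilon(t)\|^2_{\mathrm L^2(\mathrm dx\,\mathrm d\mu)}\lesssim(\varepsilon^\alpha+t)^{-d/\alpha}\,\|\fin\|^2_{\mathrm L^1(\mathrm dx\,\mathrm dv)}+\big(1+t/\varepsilon^\alpha\big)^{-k/\beta}\,\|\fin\|^2_{\mathrm L^2(\jb v^k\mathrm dx\,\mathrm d\mu)}\,.
\]
\end{corollary}

\begin{proof}
Inequality~\eqref{U1} also holds for $\sL_2$. To see this, take $q=k+\beta$ in~\eqref{T1}, bound $\|h(s_1)\|_{\cH}$ by $\|\hin\|_{\cH}$, and use \eqref{split} and Lemma~\ref{lem:G}. Now apply \eqref{U1} to $f(t,x,v)=f_\varepsilon(\varepsilon^\alpha t,\varepsilon x,v)$, which solves~\eqref{eq:main}.
\end{proof}

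\appendix
\section{The force field of the fractional Fokker-Planck operator}\label{app}

We prove~\eqref{E}, which is explicit for $\sL_1$. For $\sL_3$, the size of $E$ was obtained in~\cite[Appendix~A]{BDL}, but we also need its gradient.

The function $G=\Delta^{\sigma/2}F$ is smooth, radial and of zero mean. Let $|v|\to\infty$ in $G(v)=\mathrm{pv}\!\int J(v-v')\,(F'-F)\dd v'$. By dominated convergence,
\[
\int_{|v'|<|v|/2}J(v-v')\,F'\dd v'\sim J(v)\,.
\]
All other contributions are $O(|v|^{-\sigma}F)=o(J(v))$, by a Taylor expansion in the region $|v-v'|<|v|/2$ and by direct integration elsewhere. Hence $G\sim J$ at infinity.

Write $E=e(s)\,v/s$ with $s=|v|$. Integrating $\nabla\cdot(EF)=-G$ over $B_s$ gives
\[
|\mathbb S^{d-1}|\,s^{d-1}\,e(s)\,F=\int_{|v|>s}G\dd v\sim c\,s^{-\sigma}
\]
with $c>0$. So $e(s)$ is equivalent to a positive multiple of $s^{1-\beta}$, which gives the first and third bounds in~\eqref{E}. Next,
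\[
\nabla\cdot E=-\,\frac{G+E\cdot\nabla F}F=O\big(\jb v^{-\beta}\big)\,.
\]
The matrix $\nabla E$ is symmetric, with eigenvalues $e/s$ and $\nabla\cdot E-(d-1)\,e/s$. The bound on $\nabla E$ follows.

\begin{thebibliography}{99}\small

\bibitem{AHHT} N.~Ayi, M.~Herda, H.~Hivert, I.~Tristani. A note on hypocoercivity for kinetic equations with heavy-tailed equilibrium. \emph{C. R. Math. Acad. Sci. Paris} 358 (2020), 333--340.

\bibitem{BBGM} D.~Bakry, F.~Bolley, I.~Gentil, P.~Maheux. Weighted Nash inequalities. \emph{Rev. Mat. Iberoam.} 28 (2012), 879--906.

\bibitem{BCZ} J.~Bedrossian, M.~Coti Zelati. Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows. \emph{Arch. Ration. Mech. Anal.} 224 (2017), 1161--1204.

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo, J.~L.~V\'azquez. Asymptotics of the fast diffusion equation via entropy estimates. \emph{Arch. Ration. Mech. Anal.} 191 (2009), 347--385.

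\bibitem{BDL} E.~Bouin, J.~Dolbeault, L.~Lafleche. Fractional hypocoercivity. \emph{Comm. Math. Phys.} 390 (2022), 1369--1411. Section numbers refer to arXiv:1911.11020.

\bibitem{BDLS} E.~Bouin, J.~Dolbeault, L.~Lafleche, C.~Schmeiser. Hypocoercivity and sub-exponential local equilibria. \emph{Monatsh. Math.} 194 (2021), 41--65.

\bibitem{BDMMS} E.~Bouin, J.~Dolbeault, S.~Mischler, C.~Mouhot, C.~Schmeiser. Hypocoercivity without confinement. \emph{Pure Appl. Anal.} 2 (2020), 203--232.

\bibitem{BDZ} E.~Bouin, J.~Dolbeault, L.~Ziviani. Weighted $\mathrm L^2$ bounds for kinetic Fokker-Planck equations and hypocoercivity. Preprint, 2026.

\bibitem{BM} E.~Bouin, C.~Mouhot. Quantitative fluid approximation in transport theory: a unified approach. \emph{Probab. Math. Phys.} 3 (2022), 491--542.

\bibitem{CMT} J.~A.~Ca\~nizo, S.~Mischler, N.~Tassi. Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach. arXiv:2605.24685, 2026.

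\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot, C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.

\bibitem{FT} N.~Fournier, C.~Tardif. Anomalous diffusion for multi-dimensional critical kinetic Fokker-Planck equations. \emph{Ann. Probab.} 48 (2020), 2359--2403.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{He} S.~He. Enhanced dissipation, hypoellipticity for passive scalar equations with fractional dissipation. arXiv:2103.07906, 2021.

\bibitem{LP} G.~Lebeau, M.~Puel. Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in dimension 1. \emph{Comm. Math. Phys.} 366 (2019), 709--735.

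\bibitem{MMM} A.~Mellet, S.~Mischler, C.~Mouhot. Fractional diffusion limit for collisional kinetic equations. \emph{Arch. Ration. Mech. Anal.} 199 (2011), 493--525.

\bibitem{Schonbek} M.~E.~Schonbek. $L^2$ decay for weak solutions of the Navier-Stokes equations. \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{Villani} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\bibitem{ZDK} V.~Zaburdaev, S.~Denisov, J.~Klafter. L\'evy walks. \emph{Rev. Mod. Phys.} 87 (2015), 483--530.

\end{thebibliography}

\end{document}
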